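\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\TV}{\mathrm{Tot.Var.}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\begin{document}
\title{\bf On a necessary condition for BV blow-up in the p-system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bressan, Chen and Zhang proved that, if an entropy weak solution of the p-system stays away from vacuum and its total variation blows up in finite time, then infinitely many large shocks accumulate at some point. This note gives a simpler proof. When waves are measured by exponentials of the Riemann invariants, a weighted sum of the shock sizes is non-increasing in time. No interaction potential, no decay estimate for rarefactions, and no induction on the large shocks is needed. We also justify the approximation by front tracking, so that nothing is assumed about how the solution was constructed.
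\end{abstract}

\section{Introduction}

Consider the equations of isentropic gas dynamics in Lagrangian coordinates,
\begin{equation}\label{ps}
v_t-u_x=0,\qquad u_t+p(v)_x=0,\qquad\quad p(v)=Av^{-\gamma},\quad A>0,\ \gamma>1,
\end{equation}
where $v$ is the specific volume and $u$ the velocity. Whether the total variation of a large BV solution can grow without bound in finite time is a long-standing question. Three classical tools serve to control this growth.

\medskip
{\bf (I)} The quadratic interaction potential of Glimm \cite{G}.

{\bf (II)} The decay of rarefaction waves, first exploited by Glimm and Lax \cite{GL}.

{\bf (III)} Linear functionals which count only the shocks. Nishida \cite{N} found one for $\gamma=1$, and Bakhvalov \cite{Ba} isolated the properties of shock curves that make it work. For $\gamma>1$, DiPerna \cite{D73} recovered these properties near a constant state by a nonlinear change of Riemann invariants; see also \cite{Fr}. No such change works for all states and all waves \cite{CJ}. Indeed, approximate solutions with large shocks can gain an arbitrary amount of variation \cite{BCZ0,BCZZ}.
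\medskip

Bressan, Chen and Zhang \cite[Theorem 6.1]{BCZ} showed that, away from vacuum, blow-up requires infinitely many large shocks near some point $(T,\bar x)$. Their proof combines (I) and (II). Using wave measures and generalized characteristics, they derive two decay estimates, one of them next to a large shock. These are iterated over a covering by two kinds of trapezoids, and then over the regions between consecutive large shocks. One may ask:

\medskip
{\bf (Q)} {\it Does this theorem follow from interaction estimates alone?}
\medskip

We show that it does, by means of (III). The proof rests on two observations.
\begin{itemize}
\item A 2-wave crossing a 1-shock of strength $\sigma$ is amplified by a factor $1+O(\sigma^3)$. At the same time, the Riemann invariant $w_2$ drops by an amount of exact order $\sigma^3$. Measured in terms of $e^{kw_2}$, with $k$ large, the wave is therefore not amplified at all. Only reflections remain. If the 2-shocks are small, these are paid for by giving the 1-shocks a large weight, and vice versa.
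\item A shock that reaches $(T,\bar x)$ from the right belongs to the first family, and one that reaches it from the left belongs to the second. Hence we can give the large weight to 1-shocks on the right and to 2-shocks on the left. A shock that changes side can only lose weight.
\end{itemize}
The idea of reparametrizing the invariants is DiPerna's, and the monotonicity it produces is Bakhvalov's. Weights on waves approaching a large shock are also a standard device \cite{BC,BCZ}. What is added here is that they yield a linear functional on any compact set away from vacuum, regardless of the number of large shocks converging to the point.

The estimates in \cite{BCZ} are obtained as limits of front tracking approximations, whose convergence to the given solution is taken as known. Since the theorem concerns an arbitrary entropy weak solution, we prove the approximation result that we use. This part follows the method of Chen, Krupa and Vasseur \cite{CKV}, which Cheng \cite{Ch} combined with a functional of type (III) in the case $\gamma=1$.

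The note is organized as follows. Section 2 proves the interaction estimate. Section 3 states the theorem and the approximation result, which is proved in Section 4. The theorem is proved in Section 5. A reader who grants the approximation by front tracking can skip Section 4.

\section{Elementary waves and their interactions}

Set $c=\sqrt{-p'(v)}$ and $h=\int_v^\infty c\,dv$. The Riemann invariants are $w_1=u-h$ and $w_2=u+h$. We fix $0<a<b$ and study solutions $U=(v,u)$ with values in
\[
\D_{ab}\doteq\{\,|u|\le b-h,\ \ h\ge a\,\}.
\]
To remove the vacuum, we modify $p$ smoothly in the region $h<a$, keeping $p'<0<p''$ and $h'=-c$, so that $c$ has a positive limit as $v\to\infty$. Then $(w_1,w_2)$ ranges over all of $\R^2$. Every Riemann problem has a unique solution, whose middle state is a locally Lipschitz function of the data \cite{Sm}. The modification does not affect solutions with values in $\D_{ab}$. Nor does it affect a Riemann solution with data in $\D_{ab}$ that contains a shock, because its middle state has $h\ge a$.

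Write $Q_\ell=\{|w_1|,|w_2|\le\ell\}$, so that $\D_{ab}\subset Q_b$. We fix $\ell$ so large that $K\doteq Q_\ell$ contains the solutions of all Riemann problems with data in $Q_{3b+2}$. Unless otherwise stated, constants depend only on $a,b$ and $p$.

The reflection $(x,u)\mapsto(-x,-u)$ exchanges the two families and sends $(w_1,w_2)$ to $(-w_2,-w_1)$. Each statement about 1-waves thus has a mirror image for 2-waves.

\subsection{Shock curves}

Waves are always crossed from left to right. The {\it strength} of an $i$-wave is the absolute value of the jump in $w_i$. Across an $i$-rarefaction, $w_i$ increases and the other invariant is constant. A 1-shock has $h_+>h_-$ and speed $-m$, where
\[
u_--u_+=\Phi(h_-,h_+)\doteq\sqrt{(p_+-p_-)(v_--v_+)},\qquad m=\frac{p_+-p_-}{\Phi}\in\,]c_-,c_+[\,.
\]
Across it, $w_1$ drops by the strength $\sigma=\Phi+(h_+-h_-)$, and $w_2$ drops by $E=\Phi-(h_+-h_-)<\sigma$. Since $dp/dh=c$ and $dv/dh=-1/c$, we have
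\begin{equation}\label{dE}
\frac{\partial E}{\partial h_\pm}=\pm P_\pm,\qquad P_\pm\doteq\frac{(c_\pm-m)^2}{2mc_\pm}.
\end{equation}
Moreover $dc/dh>0$ and $m=\frac12(c_-+c_+)+O(\sigma^2)$. Hence, uniformly on compact sets,
\begin{equation}\label{orders}
P_\pm\asymp\sigma^2,\qquad P_+-P_-=O(\sigma^3),\qquad E\asymp\sigma^3,
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants.

\subsection{Exponential coordinates}

Define
\[
r\doteq-e^{-kw_1},\qquad s\doteq e^{kw_2}.
\]
The {\it size} of a 1-wave is the absolute value of the jump in $r$; for a 2-wave we use $s$. Waves in $K$ have size $<e^{k\ell}$. The 1-shock with left state $(r,s)$ and size $\alpha$ has a right state of the form $(r-\alpha,\,G(r,s,\alpha))$.

\begin{lemma}\label{lG}
One can fix $k\ge2$ and $C_1\ge 1$ so that, for left states in $Q_{3\ell+1}$ and $0\le\alpha\le2e^{k\ell}$,
\begin{equation}\label{G}
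0\le s-G\le C_1\alpha^2,\qquad -C_1\alpha\le G_r,\,G_\alpha\le0,\qquad e^{-C_1\alpha}\le G_s\le1.
\end{equation}
Moreover, if consecutive 1-shocks lead from $(r,s)$ to $(r-\alpha,s')$, then
\begin{equation}\label{super}
s'\ge G(r,s,\alpha).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} For every $k\ge2$ these shocks have $\sigma\le6\ell+3$, so the constants in (\ref{orders}) do not depend on $k$. Differentiating $w_{2,-}-w_{2,+}=E$, with $2h=w_2-w_1$, we get from (\ref{dE})
\[
(2+P_+)\,dw_{2,+}=(2+P_-)\,dw_{2,-}+P_+\,dw_{1,+}-P_-\,dw_{1,-}\,.
\]
At fixed $\alpha$ one has $dw_{1,+}=e^{-k\sigma}dw_{1,-}$. Hence $G_r$ and $G_\alpha$ are bounded positive multiples of $e^{-k\sigma}P_+-P_-$ and of $-P_+$, respectively, while
\[
G_s=e^{-kE}\,\frac{2+P_-}{2+P_+}.
\]
By (\ref{orders}), $P_+/P_-\le1+C\sigma$ and $(2+P_-)/(2+P_+)\le1+CE$. Choosing $k\ge C$ gives $G_r\le0$ and $G_s\le1$. Once $k$ is fixed, $\alpha\asymp\sigma$, and the other bounds in (\ref{G}) follow from (\ref{orders}).

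For consecutive 1-shocks with $h_0<\dots<h_N$, the Cauchy--Schwarz inequality gives $\sum_j\Phi(h_{j-1},h_j)\le\Phi(h_0,h_N)$. Hence the single shock with the same drop in $w_1$ ends at some $h\le h_N$. Since $w_2=w_1+2h$, this proves (\ref{super}).\qed

\subsection{The interaction estimate}

A {\it chain} is a sequence of states $U_j=(r_j,s_j)$, $0\le j\le N$, each joined to the next by a shock or a rarefaction, the families being in any order. We call $S_i$ and $R_i$ the total sizes of its $i$-shocks and $i$-rarefactions. We call $\alpha_i$ the size of the $i$-shock in the Riemann solution with data $U_0,U_N$, setting $\alpha_i=0$ if there is none. Since $r$ does not increase across 2-waves, nor $s$ across 1-waves,
\begin{equation}\label{drop}
\alpha_1\le(r_0-r_N)^+,\qquad \alpha_2\le(s_0-s_N)^+.
\end{equation}

Put $\theta=\exp(-2C_1e^{k\ell})$ and $C_0=4C_1/\theta$. Given weights $W_1,W_2>0$, an $i$-shock of size $\alpha$ will be called {\it light} if $C_0\,\alpha\,W_{3-i}\le W_i$. Setting
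\[
M\doteq C_0e^{k\ell},\qquad \delta\doteq\frac1{2MC_0},
\]
we see that:
\begin{itemize}
\item[(L1)] Shocks of size $\le\delta$ are light for all weights in $[1,2M]$, and shocks of size $\le 2\delta$ are light for all weights in $[1,M]$.
\item[(L2)] If $W_i\ge MW_{3-i}$, then every $i$-shock in $K$ is light.
\end{itemize}

\begin{lemma}\label{lchain}
Assume that a chain and the corresponding Riemann solution take values in $K$, and that all their shocks are light. Then
\begin{equation}\label{tri}
W_1\alpha_1+W_2\alpha_2\le W_1S_1+W_2S_2\,.
\end{equation}
\end{lemma}

\noindent{\bf Proof. 1.} Across a light 2-shock of size $\beta$, the coordinate $r$ drops by at most $C_1\beta^2\le\beta W_2/(2W_1)$. By (\ref{drop}),
\[
W_1\alpha_1\le W_1S_1+\tfrac12W_2S_2\,.
\]
This proves (\ref{tri}) if $S_2\ge2\alpha_2$. The case $S_1\ge2\alpha_1$ is symmetric. We can thus assume $S_i<2\alpha_i$ for $i=1,2$. In particular, the Riemann solution consists of two shocks.

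\step{2} We compare the chain with the one made of its 1-shocks alone. Set $\widehat U_0=U_0$. If the $j$-th wave is a 1-shock, join $\widehat U_{j-1}$ to $\widehat U_j$ by a 1-shock of the same size. Otherwise set $\widehat U_j=\widehat U_{j-1}$. Since $S_1<2e^{k\ell}$, these states have $w_1\ge-\ell-1$. Since $E<\sigma$, they lie in $Q_{3\ell+1}$. Moreover $r_j-\hat r_j\le R_1$.

The difference $y_j=\hat s_j-s_j$ is unchanged at a 1-rarefaction. It increases at a 2-shock, and decreases at a 2-rarefaction, by the size of that wave. At a 1-shock of size $\alpha$, (\ref{G}) and the mean value theorem give
\[
y_j\le\theta_j\,y_{j-1}+C_1\alpha R_1\qquad\hbox{for some }\theta_j\in[e^{-C_1\alpha},1].
\]
The product of all the $\theta_j$ is at least $\theta$. Hence $y_N\le S_2-\theta R_2+C_1S_1R_1$. On the other hand, (\ref{super}) gives $\hat s_N\ge G(U_0,S_1)$, so that
\[
\alpha_2=G(U_0,\alpha_1)-s_N\le G(U_0,\alpha_1)-G(U_0,S_1)+y_N\le C_1S_1(S_1-\alpha_1)^++y_N\,.
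\]
Therefore
\begin{equation}\label{half}
\alpha_2-S_2+\theta R_2\le C_1S_1\bigl[(S_1-\alpha_1)^++R_1\bigr].
\end{equation}

\step{3} Put $X_i=W_i(S_i-\alpha_i)$ and $Y_i=W_iR_i$. By lightness, $C_1S_1W_2\le2C_1\alpha_1W_2\le\frac\theta2W_1$. Thus (\ref{half}) and its mirror image yield
\[
-X_2+\theta Y_2\le\tfrac\theta2\,(X_1^++Y_1),\qquad\quad -X_1+\theta Y_1\le\tfrac\theta2\,(X_2^++Y_2).
\]
We must show that $X_1+X_2\ge0$, and by symmetry we may assume $X_2<0$. Adding half of the second inequality to the first gives $-X_2\le\frac12(X_1+X_1^+)$. This forces $X_1>0$, and then $X_1\ge-X_2$.\qed

\section{A necessary condition for blow-up}

By an {\it entropy weak solution} we mean a weak solution of (\ref{ps}), continuous from $[0,T[$ into ${\bf L}^1_{loc}$, which satisfies $\bigl(u^2/2-\int p\,dv\bigr)_t+(pu)_x\le0$. Its total variation {\it blows up at time $T$} if it is bounded on $[0,T']$ for each $T'<T$, but not on $[0,T[$.

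As in \cite[Section 2.5]{BCZ}, the shocks of $U$ at a point $(t,x)$ are those in the Riemann solution with data $U(t,x\pm)$. A region contains {\it finitely many} shocks of strength $\ge\delta_0$ if, for $i=1,2$, the points carrying an $i$-shock of such strength lie on finitely many $i$-shock curves. Remark \ref{rgen} shows that exceptional points play no role in this definition. All we use about an $i$-shock curve is that it is Lipschitz and satisfies
\begin{equation}\label{speed}
(-1)^i\,\dot x\ge2\lambda,\qquad\hbox{where}\quad \lambda\doteq\tfrac12\min_Kc.
\end{equation}

\begin{theorem}[Bressan--Chen--Zhang]\label{main}
Given $0<a<b$, one can find $\delta_0>0$ with the following property. Let $U$ be an entropy weak solution of (\ref{ps}) with values in $\D_{ab}$, whose total variation is finite at $t=0$ and blows up at a time $T<\infty$. Then, for some $\bar x$, each neighborhood of $(T,\bar x)$ contains infinitely many shocks of strength $\ge\delta_0$.
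\end{theorem}

From now on $U$ is such a solution. We end this section by describing its approximations. They involve a large speed $\Lambda$, to be fixed in Lemma \ref{lfront}. The {\it trapezoid over} a bounded open interval $J$, starting at time $\tau$, is the set of points $(t,x)$ with $t\ge\tau$ and $[x-\Lambda(t-\tau),\,x+\Lambda(t-\tau)]\subset J$.

A {\it sampling} of $U(\tau)$ on $J$ is determined by continuity points $x_0<\dots<x_N$ in $J$. It is the step function which jumps from $U(\tau,x_{j-1})$ to $U(\tau,x_j)$ at $x_j$, for $1\le j\le N$. We regard it as a chain, by resolving each jump into its two waves. Its {\it mesh} is the length of the longest piece into which the $x_j$ cut $J$.

A {\it front pattern} is a piecewise constant function with finitely many fronts and interactions. Each front is an $i$-shock or an $i$-rarefaction, and moves along a Lipschitz curve with $\lambda\le(-1)^i\dot x<\Lambda$. Fronts meet two at a time. They are then replaced by the waves of the exact Riemann solution, where a rarefaction may be split into several fronts.

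\begin{proposition}\label{papp}
There is a constant $\delta_1>0$ with the following property. Let $\tau<T$, let $J$ be a bounded open interval, and let $O_1,O_2\subset\R$ be disjoint open sets. Assume that all $i$-shocks of $U(\tau)$ in $J$ with size $\ge\delta_1$ are located in $O_i$, for $i=1,2$.

Then there is $\tau'\in\,]\tau,T[$ such that any samplings $U_\nu(\tau)$ with mesh tending to zero can be continued, for large $\nu$, to front patterns $U_\nu$ on the trapezoid over $J$, so that for all $t\in[\tau,\tau']$:
\begin{itemize}
\item[(i)] $U_\nu(t)$ takes values in $K$, and its $i$-shocks of size $>\delta$ are located in $O_i$;
\item[(ii)] $U_\nu(t)\to U(t)$ in ${\bf L}^1$.
\end{itemize}
\end{proposition}

\section{Front tracking approximations}

\subsection{The speed of a single front}

Regard $v$ and $c$ as functions of the pressure. For each constant state $\bar U$, the relative entropy and its flux,
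\[
\eta(U|\bar U)=\frac{(u-\bar u)^2}2+\int_{\bar p}^p\frac{z-\bar p}{c(z)^2}\,dz,\qquad q(U|\bar U)=(p-\bar p)(u-\bar u),
\]
satisfy $\eta_t+q_x\le0$. On $K$ we have $\eta\asymp|U-\bar U|^2$ and $|q|\le\eta\,\max_Kc$.

Each $U(t)$ has one-sided limits. Testing the equations with cutoffs along a Lipschitz curve $y(t)$ therefore gives two standard facts. First, for a.e.\ $t$ the traces $U_\pm=U(t,y(t)\pm)$ either coincide or form an admissible shock with speed $\dot y$. Second, the inequality $\eta_t+q_x\le0$ can be integrated between two such curves.

Suppose that a step function $\psi$ jumps from $U_L$ to $U_R$ along $y$, with $\dot y=-m<0$, while a piecewise constant weight $\varphi$ jumps from $\varphi_L$ to $\varphi_R$. This front then contributes to $\frac d{dt}\int\varphi\,\eta(U|\psi)\,dx$ at most
\begin{equation}\label{contr}
m\,(\varphi_RF^+-\varphi_LF^-),\qquad F^-\doteq F_m(U_-|U_L),\quad F^+\doteq F_m(U_+|U_R),\quad F_m\doteq\eta+q/m.
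\end{equation}

The estimate for shocks in the next lemma is a form of the weighted contraction property of \cite{KV,GKV}, which builds on \cite{D79,LV}. For the p-system it has a direct proof.

\begin{lemma}\label{lfront}
There are constants $\kappa$ and $\Lambda\ge2\max_Kc$ with the following property. Let $(U_L,U_R)$ be a 1-wave in $K$ of size $\alpha$. Then from any point there starts a Lipschitz curve with $2\lambda\le m\le\Lambda/2$, along which, for a.e.\ $t$,
\begin{itemize}
\item[(i)] $m=c_L$ and $F^+\le F^-+C\alpha^2$, if the wave is a rarefaction;
\item[(ii)] $F^+\le e^{\kappa\alpha}F^-$, if the wave is a shock.
\end{itemize}
\end{lemma}

\noindent{\bf Proof. 1.} The entropy inequality gives $F^+\le F_m(U_-|U_R)$. As $\bar U$ moves from $U_L$ to $U_R$ along a 1-rarefaction curve, $\bar u$ increases and $d\bar p=-\bar c\,d\bar u$. Hence
\[
\frac d{d\bar u}F_m(U|\bar U)=-\frac1m\bigl[p-\bar p-p'(\bar v)(v-\bar v)\bigr]+O(|m-\bar c|).
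\]
Since $p$ is convex, (i) follows.

\step{2} For a shock we shall choose a continuous function $m_0(U)\ge c(U)$, with a uniform bound on $K$ which determines $\Lambda$. By Filippov's existence theorem \cite{Fi}, there is a Lipschitz curve along which $m$ lies between $m_0(U_-)$ and $m_0(U_+)$ for a.e.\ $t$. If $U_-=U_+$, then $m=m_0(U_-)$. Otherwise the traces form a 1-shock, and $m<c_+\le m_0(U_+)$. In both cases $m\ge m_0(U_-)$.

Let $-\bar m$ be the speed of the shock $(U_L,U_R)$. Put $n=1/m$, $\bar n=1/\bar m$, $\Delta=p_R-p_L$, and
\[
g(z)=v_--v(z)-n^2(z-p_-),\qquad H(z)=\int_{p_-}^zg,\qquad Z=u_--u_L+n(p_--p_L).
\]
Then $g''<0$ and $g(p_\pm)=0$. Moreover
\[
F_m(U|\bar U)=\tfrac12\bigl(u-\bar u+n(p-\bar p)\bigr)^2+\int_{\bar p}^p(z-\bar p)\,g'(z)\,dz,\qquad g'=c^{-2}-n^2.
\]
Integrating by parts and using $u_+-u_-=-n(p_+-p_-)$ and $u_R-u_L=-\bar n\Delta$, we obtain
\begin{equation}\label{Fpm}
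F^-=\tfrac12Z^2+H(p_L),\qquad F^+=\tfrac12\bigl(Z+\Delta(\bar n-n)\bigr)^2+H(p_R)-H(p_+).
\end{equation}

\step{3} {\it Small shocks.} For $p\ge p_L$ take $m_0=c(p)$. For $p<p_L$ define $m_0$ by
\[
\int_p^{p_L}(p_L-z)\bigl(c(z)^{-2}-m_0^{-2}\bigr)\,dz=0.
\]
Then $m\ge m_0(U_-)$ implies $H(p_L)\ge0$. We claim that, for some constant $\mu>0$,
\begin{equation}\label{D}
D\doteq H(p_+)-H(p_R)+H(p_L)\ \ge\ \mu\,\Delta\,(\bar n-n)^2.
\end{equation}

CASE 1: $U_-\ne U_+$, or $p_-\ge p_L$. Here $g\ge0$ on $[p_-,p_+]$ and $g\le0$ elsewhere. Hence $H(p_+)\ge f(\zeta)\doteq H(p_R+\zeta)-H(p_L+\zeta)$ for every $\zeta$. We have $f'(0)=\Delta(\bar n^2-n^2)$, and $|f''|\le C\Delta$ for $|\zeta|\le1$. Taking $\zeta$ to be a small multiple of $\bar n^2-n^2$ gives (\ref{D}).

CASE 2: $U_-=U_+$ and $p_-<p_L$. Here $H$ has a double zero at $p_-$ and a zero at $p_L$. The interpolation formula gives $D=-H(p_R)=-\frac16g''(z)\,(p_R-p_-)^2\Delta$ for some $z\in[p_-,p_R]$. Since $m,\bar m\in[c_-,c_R]$, we have $|\bar n-n|\le C(p_R-p_-)$, and (\ref{D}) follows.

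If $\Delta\le\mu$, then (\ref{Fpm}) and (\ref{D}) yield
\[
F^+-F^-\le\Delta\Bigl[Z(\bar n-n)-\frac\mu2(\bar n-n)^2\Bigr]\le\frac{\Delta}{2\mu}Z^2\le\frac\Delta\mu F^-.
\]
Since $\Delta\asymp\alpha$, this proves (ii) for these shocks.

\step{4} {\it Large shocks.} When $\Delta>\mu$, it suffices to show that $F^-\ge0$ and $F^+\le CF^-$. Take $m_0=c_L+2B|U-U_L|$, where $B$ is a Lipschitz constant for $c$ on $K$, and set $d=|U_--U_L|$. For $z$ between $p_-$ and $p_L$ we have $m-c(z)\ge\frac12(m-c_L)$. Hence
\begin{equation}\label{Fm}
F^-\ge C^{-1}(m-c_L)\,d^2,\qquad m-c_L\ge2Bd.
\end{equation}

Assume first that $d=0$. Let $-1/\hat n(z)$ be the speed of the 1-shock from $U_L$ to pressure $z$. Then $Z=0$, $n=\hat n(p_+)$, $\bar n=\hat n(p_R)$, and $g=(z-p_L)(\hat n^2-n^2)$. Differentiating (\ref{Fpm}) with respect to $p_R$, we find
\[
F^+=\int_{p_+}^{p_R}(z-p_L)\,\bigl(\hat n(z)-\hat n(p_+)\bigr)\,\bigl(2\hat n(z)+(z-p_L)\hat n'(z)\bigr)\,dz\ \le\ -C^{-1}|U_+-U_R|^2.
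\]
Indeed, $\hat n'<0$ and $\Delta>\mu$, while the last factor is at least $\hat n$ because $(z-p_L)\hat n=\Phi$ increases with $z$.

In general, compare with the 1-shock from $U_L$ having the same pressure jump $p_+-p_-\ge0$. Its right state $\widetilde U$ and its speed differ from $U_+$ and $-m$ by $O(d)$. Put $d'=|\widetilde U-U_R|$. Since $F_m(\cdot|U_R)$ vanishes to second order at $U_R$, the case $d=0$ gives
\begin{equation}\label{Fp}
F^+\le-C^{-1}d'^2+Cd\,(d+d').
\end{equation}
If $F^+>0$, it follows that $d'\le Cd$. Therefore $F^+\le Cd^2$ and $|m-\bar m|\le Cd$. Now $m-c_L\ge\max\{2Bd,\ \bar m-c_L-Cd\}$ is bounded below by a positive constant, and (\ref{Fm}) gives $F^+\le CF^-$.\qed

\subsection{Proof of Proposition \ref{papp}}

\noindent{\bf 1.} On a small punctured neighborhood of any point $x_0$, the variation of $U(\tau)$ is as small as we wish. Hence, near $x_0$, a fine sampling consists of at most one Riemann solution with data close to $U(\tau,x_0\pm)$, together with waves of small total size. By compactness of $\overline J$, we find $\tau'>\tau$ and finitely many open intervals $I\subset J$ with two properties. Their trapezoids cover the trapezoid over $J$ up to time $\tau'$. Moreover, for all sufficiently fine samplings, the chain of waves in each $I$ satisfies
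\begin{equation}\label{init}
S_i\le\alpha_i+\frac{\delta_1}{10M},\qquad\quad \alpha_i<\delta_1\ \hbox{ unless }I\subset O_i\qquad(i=1,2).
\end{equation}

Given $0<\ve\le\delta_1$, we split every rarefaction larger than $\ve$ into fronts of size $\le\ve$, both initially and after interactions. Each front moves as in Lemma \ref{lfront} or its mirror image. Adjacent rarefaction fronts of one family diverge, so a collision of three or more fronts involves a shock. As usual, we avoid it by changing the speed of that shock just beforehand. The total duration of these changes is kept below $\ve$.

\step{2} Fix $I$. Since $O_1\cap O_2=\emptyset$, by symmetry we can assume $\alpha_2<\delta_1$. At time $t$, consider the chain formed by the fronts which have left the trapezoid over $I$ on the left, those still inside, and those which have left on the right. Its end states, and hence $\alpha_1,\alpha_2$, do not depend on $t$. We claim that, for $\delta_1$ small,
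\begin{equation}\label{ind}
\hbox{the chain takes values in $K$},\qquad S_i\le\alpha_i+\delta_1\quad(i=1,2).
\end{equation}

This holds initially. Assume it holds before an interaction. By (\ref{drop}), the negative variation of $r$ is at most $S_1+CS_2\le(r_0-r_N)^++C\delta_1$. So either the positive or the negative variation of $r$, and hence of $w_1$, is $\le C\delta_1$. For small $\delta_1$, the total variation of $w_1$ is thus $\le2b+1$. Since $E<\sigma$, the negative variation of $w_2$ is $\le2b+2$. Therefore the chain lies in $Q_{3b+2}$, and the state created by the interaction lies in $K$.

By (\ref{super}), two 1-shocks produce no 2-shock. In any other interaction, all incoming fronts except at most one 1-shock have size $\le2\delta_1$. The outgoing 2-wave then has size $\le C\delta_1\le\delta$. Thus all shocks are light for the weights $(M,1)$ and $(2M,1)$.

Lemma \ref{lchain}, applied to the interacting pair, shows that $MS_1+S_2$ and $2MS_1+S_2$ do not increase. Applied to the whole chain, it shows that they remain above $M\alpha_1+\alpha_2$ and $2M\alpha_1+\alpha_2$. Since $S_1,S_2$ are linear combinations of these two monotone quantities, (\ref{init}) gives
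\begin{equation}\label{tvS}
[\hbox{total variation in time of }S_i]\le\tfrac7{10}\,\delta_1\,.
\end{equation}
This proves (\ref{ind}). Taking $2\delta_1\le\delta$, we obtain (i).

\step{3} We check that the construction is finite. A rarefaction crossing a wave of the other family does not grow, since $0<G_s\le1$. Two shocks of opposite families produce two shocks (see e.g.\ \cite{CJ}). A rarefaction meeting a shock of its own family, of size $\alpha$, reflects a shock of some size $\beta$, since $G_r,G_\alpha\le0$. If the rarefaction survives, then $\beta\le C_1\alpha^2$, and its size changes by at most $C_1\beta^2-\alpha$. This is $\le0$, because lightness implies $C_0^2\alpha\beta\le1$.

A splitting can thus occur only when two shocks of one family, with sizes $\alpha,\alpha'$, merge. The new rarefaction has size $\le C\min\{\alpha,\alpha'\}$, so a splitting requires $\alpha\alpha'\ge(\ve/C)^2$. Consider the sum of the squares of the shock sizes in the chain of step 2. It is bounded, and it grows by $2\alpha\alpha'$ at each merger. At any other interaction it changes by at most $C(|\Delta S_1|+|\Delta S_2|)$, where $\Delta S_i$ is the jump in $S_i$. By (\ref{tvS}), there are finitely many splittings.

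Now suppose that interactions accumulate at a first time $t^*$ (compare \cite{AG}). Eventually the number of fronts is constant, and each interaction yields one 1-front and one 2-front. Label the fronts from left to right. Take a maximal block $x_j\le\dots\le x_l$, $j<l$, in which each adjacent pair interacts infinitely often. Then $x_l-x_j\to0$ as $t\to t^*$. But eventually $x_j$ is always a 1-front and $x_l$ is always a 2-front, so they move apart. This is a contradiction.

\step{4} Let $U_\nu$ be the pattern constructed with $\ve=\ve_\nu\to0$. On the sections of the trapezoid over $J$, define $\E(t)=\int\varphi\,\eta(U|U_\nu)\,dx$, where
\[
\ln\varphi(t,x)=\kappa\cdot[\hbox{total size of the 1-shocks to the right of $x$ and the 2-shocks to the left of $x$}].
\]
In this step, constants may depend on the number of intervals $I$, but not on $\nu$. By step 2, the total size of all fronts is $\le C$, and $1\le\varphi\le C$.

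We estimate $\E$ by (\ref{contr}) and Lemma \ref{lfront}. Shocks give a nonpositive contribution to $\dot\E$, and so do the sides of the trapezoid. Rarefactions contribute at most $C\ve_\nu$. The changes of speed add at most $C\ve_\nu$ to $\E$ in total. At an interaction, $\ln\varphi$ increases by at most $\kappa(|\Delta S_1|+|\Delta S_2|)$. In view of (\ref{tvS}),
\[
\E(t)\le C\bigl(\E(\tau)+\ve_\nu\bigr)\to0,
\]
which proves (ii).\qed

\begin{remark}\label{rgen}{\rm
Every shock in the sense of Section 3 is a limit of true jumps of $U$ along a curve. Indeed, let the Riemann solution at $(\tau,x_0)$ contain a 1-shock $(U_L,U_R)$. Consider the pattern generated by this Riemann problem alone. Move its shocks as in step 4 of Lemma \ref{lfront}, which applies to any fixed shock with a constant $C$ depending on it, and use the weight ratio $C+1$. By (\ref{Fm}) and (\ref{Fp}), the nonnegative quantity $(C+1)F^--F^+$ is small only if $(U_-,U_+)$ is close to $(U_L,U_R)$. On the trapezoid over $\{|x-x_0|<2\Lambda\zeta\}$ we have $\E(\tau)=o(\zeta)$ as $\zeta\to0$. Letting $\ve\to0$, we see that the integral of this quantity over $[\tau,\tau+\zeta]$ is $o(\zeta)$. Hence $(U_-,U_+)\to(U_L,U_R)$ along a set of times of right density one at $\tau$.

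The proof below produces shocks of strength strictly larger than $\delta_0$. Theorem \ref{main} therefore remains true if one counts only Rankine--Hugoniot jumps and disregards a null set of times.}
\end{remark}

\section{Proof of the main theorem}

\noindent{\bf 1.} Fix $\bar x$. For $t<T$, set $\xi=(x-\bar x)/(T-t)$ and consider the sectors
\[
\Sigma_1\doteq\{\xi>\lambda\},\qquad \Sigma_2\doteq\{\xi<-\lambda\}.
\]
Let $\omega$ be Lipschitz and nondecreasing, with $\omega=1$ on $]-\infty,0]$ and $\omega=M$ on $[\lambda/2,+\infty[$. Define the weights
\[
W_1(t,x)\doteq\omega(\xi),\qquad W_2(t,x)\doteq\omega(-\xi).
\]
Let $\psi$ be a step function, given as a chain whose waves are placed at points $x_1\le\dots\le x_N$. We call it {\it admissible at time $t$} if its states lie in $K$ and its $i$-shocks of size $>\delta$ lie in $\Sigma_i$. We set
\[
\Upsilon(t,\psi)\doteq\sum_{i=1,2}\ \sum_{i\text{-shocks}}W_i(t,x_j)\cdot[\hbox{size of the shock at }x_j].
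\]

{\it Along an admissible front pattern, $\Upsilon$ does not increase.} Indeed, along a 1-front $\dot\xi=(\dot x+\xi)/(T-t)$ is negative wherever $\xi<\lambda$, so $W_1$ does not increase. The same holds for $W_2$ along 2-fronts. At an interaction, all shocks are light by (L1) and (L2), and Lemma \ref{lchain} applies.

\step{2} Let $J(t)$, $t_0\le t<T$, be the sections of a trapezoid, and set $V_0=\TV\{U(t_0);J(t_0)\}$. Assume one of the following conditions:
\begin{itemize}
\item[(A)] All $i$-shocks of $U$ in the trapezoid with size $\ge\delta_1$ lie in $\Sigma_i$, for $i=1,2$.
\item[(B)] $V_0\le\ve_0$, where $\ve_0>0$ is a small constant.
\end{itemize}
We claim that
\begin{equation}\label{bv}
\TV\{U(t);J(t)\}\le C(1+V_0)\qquad\hbox{for all }t\in[t_0,T[\,.
\end{equation}

Choose a constant $C_2$ such that $\Upsilon\le C_2V_0$ for all samplings of $U(t_0)$. Call a time $t$ {\it good} if $U(t)$ is the limit in ${\bf L}^1(J(t))$ of admissible step functions $\psi_\nu$ with $\limsup\Upsilon(t,\psi_\nu)\le C_2V_0$.

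Along a chain, $r$ and $s$ decrease only at shocks. At a good time, their negative variations on $J(t)$ are therefore $\le CV_0$, by lower semicontinuity. Since $U$ is bounded, (\ref{bv}) follows. In case (B), it also follows from (\ref{drop}) that all shocks have size $<\delta_1$. So in both cases Proposition \ref{papp} applies at $t_0$ and at every good time, with $O_i$ the section of $\Sigma_i$ at that time. These sections grow with time, so the resulting patterns are admissible.

In particular, $t_0$ is good. By a diagonal argument and the continuity of the weights, an increasing limit $t<T$ of good times is good. To prove the claim, it remains to show that each good time $\tau$ is followed by an interval of good times.

\step{3} Let $\psi_\nu\to U(\tau)$ be as above. We can assume convergence almost everywhere. Take a sampling $\phi$ of $U(\tau)$ at points $x_j$ where this convergence holds and where no $\psi_\nu$ has a wave. If its mesh $\zeta$ is small, then $\phi$ is admissible.

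For large $\nu$, apply Lemma \ref{lchain} to the part of $\psi_\nu$ between $x_{j-1}$ and $x_j$, with weights $W_i(\tau,x_j)$. The corresponding Riemann solution converges to that of $\phi$ at $x_j$. To check lightness, suppose first that $\psi_\nu$ or $\phi$ has an $i$-shock of size $>\delta$ in $[x_{j-1},x_j]$. Then (L2) applies, provided $\zeta\le\lambda(T-\tau)/2$. Otherwise all the $i$-shocks involved have size $\le2\delta$, and (L1) applies.

On each interval the weights vary by a factor $1+O(\zeta)$, with a constant depending on $T-\tau$. Summing over $j$ and letting $\nu\to\infty$, we obtain
\[
\Upsilon(\tau,\phi)\le\bigl(1+O(\zeta)\bigr)\,C_2V_0\,.
\]
Now let $\zeta\to0$ and continue these samplings by Proposition \ref{papp}. By step 1, all times in $[\tau,\tau']$ are good. This proves (\ref{bv}).

\step{4} Choose $\delta_0>0$ so that shocks in $K$ of strength $\le\delta_0$ have size $<\delta_1$. Suppose that the conclusion of the theorem fails. Then each point $(T,\bar x)$ has a neighborhood in which the shocks of size $\ge\delta_1$ lie on finitely many shock curves. After shrinking the neighborhood, only the curves that reach $(T,\bar x)$ remain. By (\ref{speed}), those of the $i$-th family lie in $\Sigma_i$. So (A) holds on a small trapezoid whose sections contain a fixed neighborhood of $\bar x$. By (\ref{bv}), the total variation on that neighborhood stays bounded as $t\to T$.

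Next, choose $L$ so that $U(0)$ has total variation $\le\ve_0$ on $\{|x|>L\}$. Apply case (B), with $t_0=0$, to the intervals $]L,L'[$ and $]-L',-L[$, and let $L'\to\infty$. This bounds the total variation on $\{|x|>L+\Lambda T\}$. The remaining compact interval is covered by finitely many of the neighborhoods above. Hence the total variation of $U(t)$ stays bounded as $t\to T$, a contradiction.\qed

\begin{remark}{\rm
The number of large shocks was used only to verify (A). The proof thus shows more: at some point $(T,\bar x)$, blow-up requires an accumulation of large $i$-shocks lying {\it outside} the sector $\Sigma_i$. Large shocks that converge to the point are harmless, even if there are infinitely many of them.}
\end{remark}

\end{document}
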